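\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{problem}[theo]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{The converse of the odd degree theorem\\ for symmetric matrices and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedland and Krattenthaler proved that the variety of $n\times n$ symmetric matrices of corank at least $q$ has even degree unless $n\equiv\pm q \pmod{2^{\lceil\log_2 2q\rceil}}$. We prove that in every such case there is a real linear space of complementary dimension which contains no real point of the variety. Thus, for all $1\le q<n$, the congruence characterizes when the same dimension forces a nonzero matrix of corank at least $q$ over $\R$ as over $\C$. For $q\ge3$ it also characterizes when every $\binom{q+1}2$-dimensional space of real symmetric matrices contains a nonzero matrix with a $q$-fold eigenvalue. We obtain the corresponding converse for $m\times n$ matrices with $m+n$ even, and for skew symmetric matrices of even order.
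\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 15A03, 14P25; 14M12, 15A18.

\noindent{\bf Keywords:} odd degree theorem, determinantal varieties, subspaces of real symmetric matrices, multiple eigenvalues, circle actions.

\section{Introduction}

Parity decides whether all real polynomials of a given degree have a real root. Half of this fact extends to projective varieties. By the \emph{odd degree theorem}, a real variety of odd degree has a real point on each real linear space of complementary dimension. The other half does not extend. For instance, an elliptic quartic in $3$-space whose real locus consists of two non-contractible circles has real points on every real plane. We show that the other half does hold for symmetric determinantal varieties.

Let $\rS_n(\F)$ be the space of symmetric $n\times n$ matrices over $\F=\R,\C$. Denote by $d_s(n,k,\F)$ the least dimension which forces a subspace of $\rS_n(\F)$ to contain a nonzero matrix of rank at most $k$. Throughout, $1\le q<n$ and $Q=2^{\lceil\log_2q\rceil}$. The matrices of rank at most $n-q$ form a variety of codimension $\binom{q+1}2$, so that $d_s(n,n-q,\C)=\binom{q+1}2+1$. By Harris and Tu \cite{HT} its degree is
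$$\delta_{n-q,n}=\prod_{j=0}^{q-1}\binom{n+j}{q-j}\Big/\binom{2j+1}{j}.$$
Falikman, Friedland and Loewy \cite{FFL} showed that this number is odd if
\begin{equation}\label{cong}
n\equiv\pm q\pmod{2Q}.
\end{equation}
They deduced that \eqref{cong} implies
\begin{equation}\label{eq}
d_s(n,n-q,\R)=d_s(n,n-q,\C),
\end{equation}
as well as the following generalization of a theorem of Lax \cite{Lax}:
\begin{equation}\label{cross}
\parbox{0.78\textwidth}{every $\binom{q+1}2$-dimensional subspace of $\rS_n(\R)$ contains a nonzero matrix with an eigenvalue of multiplicity at least $q$.}
\end{equation}
The main theorem of Friedland and Krattenthaler \cite[Theorem 3.1]{FK} states that $\delta_{n-q,n}$ is odd only if \eqref{cong} holds. This determines when the parity argument applies. It leaves open whether \eqref{eq} and \eqref{cross} can be true for other reasons.

Our main result, Theorem~\ref{main}, settles this question for all $n$ and $q$. If \eqref{cong} fails, we construct a subspace of $\rS_n(\R)$ of dimension $\binom{q+1}2+1$ whose nonzero members all have rank greater than $n-q$. For $q\ge3$ it contains the identity matrix. Hence
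\begin{equation}\label{equiv}
\eqref{eq}\iff\eqref{cong},\qquad\text{and, for } q\ge3,\qquad \eqref{cross}\iff\eqref{cong}.
\end{equation}
By the odd degree theorem, the existence of this subspace implies that $\delta_{n-q,n}$ is even. So our result contains that of \cite{FK}, which is not used in the proof. The restriction $q\ge3$ is necessary: \eqref{cross} is trivial for $q=1$, and for $q=2$ it also holds when $n\equiv3,4,5\pmod 8$, by Friedland, Robbin and Sylvester \cite{FRS}. When $n-q$ is odd we prove in addition that $d_s(n,n-q,\R)\ge d_s(n,n-q,\C)+q$.

Earlier results in even degree concern small rank or small corank. The case $q=1$ was solved by Adams, Lax and Phillips \cite{ALP}. The case $q=2$ is studied in \cite{FFL,FL}; in particular $d_s(4,2,\R)=5$. See also \cite{CP} for spaces of constant rank. Rank two is related to phase retrieval \cite{WX,Xu}. There a modification of complex polynomial multiplication due to Frick \cite{Fr} shows that \eqref{eq} fails when $n-q=2$ and $n$ is even.

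Our method also applies to the two other families in \cite{FK}. For $m\times n$ matrices with $m+n$ even, and for skew symmetric matrices of even order, we show that the real and complex dimensions agree if and only if the degree is odd. For rectangular matrices of rank one this is a question on nonsingular bilinear maps, for which there are classical constructions of Milgram \cite{Mi} and Lam \cite{Lam}. For $4\times4$ matrices of rank two a subspace was found by Xu \cite{Xu} by computer search. Hermitian matrices of rank two are treated in \cite{HMW,Vi}. We do not determine $d_s(n,n-q,\R)$ exactly when the degree is even, and we leave the following open.

\begin{problem}
Does the converse of the odd degree theorem hold for all ranks for skew symmetric matrices of odd order, and for $m\times n$ matrices with $m+n$ odd?
\end{problem}

Our starting point is the familiar construction in which equations are imposed on each antidiagonal separately; see Roth \cite{Ro} and Cubitt, Montanaro and Winter \cite{CMW}. We use a real structure for which the antidiagonals are the weight spaces of a circle action. After one complex equation is dropped, the real matrices of low rank form finitely many circles. The central antidiagonal is constant along each circle. If it is never zero, one more real equation removes all the circles, and one dimension has been gained. Most of the work goes into the circles on which the central antidiagonal vanishes.

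The paper is organized as follows. In \S\S2,3 we study the largest possible families of matrices of low rank on prescribed antidiagonals. The circle argument is given in \S4. We apply it to rectangular and Hermitian matrices in \S5, to symmetric matrices in \S6, and to skew symmetric matrices in \S7.

\section{Preliminary results on matrices with prescribed antidiagonals}

Let $I\subset\R$ be finite. Let $S=S(I)$ be the space of complex symmetric matrices indexed by $I$, and let $X_k\subset S$ consist of those of rank at most $k$. A matrix $M$ of rank $k$ is a smooth point of $X_k$, with tangent space
\begin{equation}\label{tang}
\{N:\ u^\top Nv=0\text{ for all }u,v\in\ker M\}.
\end{equation}

We call the elements of $I$ \emph{vertices} and the unordered pairs $ij$ \emph{edges}; loops $ii$ are allowed. The \emph{weight} of $ij$ is $i+j$, and $E_{ij}$ is the corresponding symmetric matrix unit. For a set $G$ of edges, $\C^G$ is the span of their matrix units. For a set $\Sigma$ of numbers, $S_\Sigma$ is the span of the matrix units with weight in $\Sigma$, and $M_w$ is the component of $M$ in $S_w=S_{\{w\}}$. The \emph{edges}, or the \emph{support}, of a matrix are the $ij$ with $M_{ij}\ne0$. For an irreducible variety these words refer to its generic member.

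A closed subvariety of $S$ is \emph{stable} if it is preserved by $M\mapsto DMD$ for all diagonal $D$. Its components are then stable. It is preserved by setting a row and the corresponding column to zero, and by the maps
\begin{equation}\label{scale}
M\mapsto\sum_w t^{aw+b}M_w,\qquad t>0,\quad a,b\in\R.
\end{equation}
A \emph{loop path} is a path with a loop attached at one end. It has as many edges as vertices.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(1)] A matrix with $t$ edges, all of one weight, has rank $2t$, or $2t-1$ if one edge is a loop. If $w$ is the largest or smallest weight of $M$, then $\rank M_w\le\rank M$.
\item[\rm(2)] A set $G$ of edges with only two weights is a disjoint union of paths and loop paths. In a matrix with support $G$, a path with $t$ edges contributes $2\lceil t/2\rceil$ to the rank, and a loop path with $t$ edges contributes $t$. Hence $X_k\cap S_{\{w,w'\}}$ is a union of coordinate subspaces of dimension at most $k$.
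\item[\rm(3)] If $\Sigma$ is divided into consecutive blocks $\Sigma_1<\dots<\Sigma_r$, then $\dim(X_k\cap S_\Sigma)\le\sum_l\dim(X_k\cap S_{\Sigma_l})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Edges of one weight are disjoint. For the second claim, pass to a limit in \eqref{scale}.

(2) Following an edge of weight $w$ and then one of weight $w'$ translates a vertex by $w'-w$. So there is no cycle and no path with two loops. The ranks follow by expanding tridiagonal determinants.

(3) Choose $L_l\subset S_{\Sigma_l}$ of codimension $\dim(X_k\cap S_{\Sigma_l})$ with $L_l\cap X_k=0$. Choose a convex function $\phi$ which agrees with an affine function $\phi_l$ on $\Sigma_l$ and exceeds it on the rest of $\Sigma$. If the inequality fails, then for each $t>0$ there is a unit vector $N\in\bigoplus L_l$ with $\sum t^{\phi(w)}N_w\in X_k$. By \eqref{scale} we may replace $\phi$ here by $\phi-\phi_l$. So a limit point of these vectors as $t\to0$ has its $l$th part in $L_l\cap X_k=0$ for each $l$, which is absurd.
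\end{proof}

Let $\Sigma$ be finite and let $F$ be a set of edges whose weights are not in $\Sigma$. By the lemma,
\begin{equation}\label{bound}
\dim\big(X_{2p}\cap(S_\Sigma\oplus\C^F)\big)\le p|\Sigma|+|F|.
\end{equation}
An irreducible component which attains this bound is called \emph{tight of type} $(p,\Sigma,F)$, or of type $(p,\Sigma)$ if $F=\emptyset$. Tight varieties are stable.

\begin{lemma}\label{peel}
Let $Z$ be tight of type $(p,\Sigma,F)$.
\begin{enumerate}
\item[\rm(1)] For $F'\subset F$, each component of $Z\cap(S_\Sigma\oplus\C^{F'})$ is tight of type $(p,\Sigma,F')$.
\item[\rm(2)] Let $w\in\Sigma$ be the largest or smallest of all weights occurring in $\Sigma$ and $F$. Then the set $F_w$ of edges of $Z$ of weight $w$ has $p$ elements, and $Z$ is tight of type $(p,\Sigma\setminus\{w\},F\cup F_w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from Krull's theorem and \eqref{bound}. In the second, $|F_w|\le p$ by Lemma~\ref{basic}(1), and \eqref{bound} forces equality.
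\end{proof}

Consequently, if $\Sigma'$ is a block of consecutive elements of $\Sigma$, all components of $Z\cap S_{\Sigma'}$ are tight of type $(p,\Sigma')$. We call them the \emph{strata of $Z$ on $\Sigma'$}. By Lemma~\ref{basic}(2), a stratum on two weights is a space $\C^G$, where $G$ has $2p$ edges and consists of loop paths and of paths of even length. In particular, the generic rank on $Z$ is $2p$ whenever $|\Sigma|\ge2$.

For $C\subset I$ let $\Lambda(C,\Sigma)$ be the span of the $E_{ij}$ with $i\in C$ and $i+j\in\Sigma$. We call $C$ \emph{$\Sigma$-admissible} if this space has dimension $|C||\Sigma|$. This means that $w-u\in I$ and $w-u\notin C\setminus\{u\}$ for all $u\in C$ and $w\in\Sigma$. In that case
\begin{equation}\label{two}
\text{$C$ is determined by the edges of $\Lambda(C,\Sigma)$ of any two weights $w\ne w'$ in $\Sigma$.}
\end{equation}
Indeed, the ends of the edges of weight $w$ are counted by the function $1_C+1_{w-C}$. So we know $1_{w-C}-1_{w'-C}$, and this determines the finite set $C$.

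Now let $Z$ be tight of type $(p,\Sigma)$ with $|\Sigma|\ge2$. A vertex is \emph{essential} for $Z$ if deleting its row and column lowers the generic rank. Equivalently, all kernel vectors of a generic $M\in Z$ vanish at that vertex. It is \emph{free} if the rank drops by $2$. A free vertex of $Z$ is free for every stratum on at least two weights. We call $Z$ \emph{thin} if $Z=\Lambda(C,\Sigma)$ with $|C|=p$.

\begin{lemma}\label{free}
Let $Z$ be tight of type $(p,\Sigma)$, $|\Sigma|\ge2$.
\begin{enumerate}
\item[\rm(1)] If $u$ is free, then $Z=\Lambda(\{u\},\Sigma)\oplus Z'$, where $\{u\}$ is $\Sigma$-admissible and $Z'\subset S(I\setminus\{u\})$ is tight of type $(p-1,\Sigma)$.
\item[\rm(2)] The set $C$ of free vertices is $\Sigma$-admissible and $|C|\le p$. Equality holds if and only if $Z$ is thin, and then $Z=\Lambda(C,\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting $u$ maps $Z$ onto a variety $Z'$ of dimension at most $(p-1)|\Sigma|$, and forgets at most $|\Sigma|$ coordinates. This proves (1). By (1), a stratum $\C^G$ on two consecutive weights contains all edges of these weights which meet $C$. By Lemma~\ref{basic}(2), its free vertices are those at odd distance from an end of their path, where for a loop path we take the end away from the loop. There are at most $p$ of these, and no two are adjacent. So $C$ is admissible and $|C|\le p$. As $Z\supset\Lambda(C,\Sigma)$, we have $Z=\Lambda(C,\Sigma)$ if $|C|=p$. Conversely, the $p$ vertices defining a thin variety are clearly free.
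\end{proof}

A \emph{special triple} is a set $\{-w',-w,w\}$ or $\{-w,w,w'\}$, where $w>0$ and $w'$ is a positive even multiple of $w$.

\begin{lemma}\label{ess}
Let $Z$ be tight of type $(p,\Sigma)$, where $|\Sigma|\ge4$ or $\Sigma$ is a special triple. Then every essential vertex is free.
\end{lemma}

\begin{proof}
Suppose that deleting $u$ lowers the generic rank by exactly $1$. Then for generic $M\in Z$ the rest of column $u$ lies in the span of the other columns of the smaller matrix. So there is a unique $t$ with $M-tE_{uu}\in X_{2p-1}$. The resulting map has fibers of dimension at most $1$, and it is injective if $2u\notin\Sigma$. The closure of its image is a cone in $S_\Sigma+\C E_{uu}$. In either case we get
$$\dim(X_{2p-1}\cap S_\Sigma)\ge p|\Sigma|-1.$$
If $|\Sigma|\ge4$, divide $\Sigma$ into two pairs and singletons. Lemma~\ref{basic} bounds the left side by $p|\Sigma|-2$, a contradiction.

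If $\Sigma$ is a special triple, each matrix in $S_\Sigma$ is the direct sum of a block on $I\cap(w/2+w\Z)$ and a block on the other vertices. The first block has no loop of weight $\pm w'$, and the second has none of weight $\pm w$. So in each block one extreme weight of $\Sigma$ carries no loop. By Lemma~\ref{basic}, the matrices of rank at most $k$ in either block form a set of dimension at most $k+\lfloor k/2\rfloor$. Hence the left side is at most $3p-2$, again a contradiction.
\end{proof}

\section{Tight varieties which miss the central antidiagonal}

For rectangular matrices of rank one with row set $A$ and column set $B$, tightness means $|A+B|=|A|+|B|-1$. Then $A+B$ is an arithmetic progression, or else there is a single row or column. Proposition~\ref{struct} below is the substitute for this fact which we need in higher rank. We prepare it with three lemmas.

\begin{lemma}\label{edge}
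Let $Z$ be tight of type $(p,\Sigma,F)$, where $\Sigma$ consists of odd multiples of $w>0$. Let $Z'$ be a stratum on $\Sigma$, and let $ij\in F$ be an edge whose weight is not an odd multiple of $w$. Assume that $|\Sigma|\ge4$, or that $\Sigma=\{\pm w\}$ and $i\notin w/2+w\Z$. Then $i$ or $j$ is free for $Z'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{peel}(1) we may assume $F=\{ij\}$. A generic $M\in Z'$ is a limit of matrices $M'+\epsilon E_{ij}\in Z$ with $M'\in S_\Sigma$ and $\epsilon\ne0$. The diagonal matrix with entries $\exp(\pi\sqrt{-1}\,(u-w/2)/w)$, $u\in I$, fixes $S_\Sigma$ and multiplies $E_{ij}$ by a number other than $1$. So $X_{2p}$ has secants parallel to $E_{ij}$ arbitrarily near its smooth point $M$, and $E_{ij}$ is tangent there. By \eqref{tang}, $v_iv_j=0$ on $\ker M$. Thus $i$ or $j$ is essential. If $|\Sigma|\ge4$, apply Lemma~\ref{ess}.

In the other case the classes $A=i+2w\Z$ and $B=w-i+2w\Z$ are disjoint, and $M=M'\oplus M''$, where $M'$ consists of the edges from $A$ to $B$. All principal submatrices of $M'$ have even rank, so essential vertices in $A\cup B$ are free. We may therefore assume that $i$ is not essential and $j\notin A\cup B$. Scaling $A$ by $t$ and $B$ by $t^{-1}$ fixes $S_\Sigma$ and multiplies $E_{ij}$ by $t$. Hence $Z+\C E_{ij}=Z$, and $\rank(M+tE_{ij})\le2p$ for all $t$. Taking $t$ large, we see that deleting both $i$ and $j$ leaves rank at most $2p-2$. Deleting $i$ does not change $\rank M'$, so $j$ is free.
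\end{proof}

\begin{lemma}\label{spread}
Let $Z$ be tight of type $(p,\Sigma,F)$. Assume that $0\notin\Sigma$ and that all weights in $F$ have the same absolute value.
\begin{enumerate}
\item[\rm(1)] If $Z\cap S_\Sigma=\Lambda(C,\Sigma)$, then $Z=\Lambda(C,\Sigma)\oplus\C^F$.
\item[\rm(2)] Let $\Sigma'$ be a block of consecutive elements of $\Sigma$ which has at least four elements or is a special triple. If all strata of $Z$ on $\Sigma'$ are thin, then $Z=\Lambda(C,\Sigma)\oplus\C^F$ with $|C|=p$, and every edge of $F$ meets $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $Z$ has an edge $ij\notin F$ with $i,j\notin C$. By stability, $Z$ contains a matrix $M$ supported on $\{i,j\}$ with $M_{ij}\ne0$. If $i=j$, this contradicts the hypothesis. So every loop of $Z$ outside $C$ belongs to $F$. If $i\ne j$, the loops $ii$ and $jj$ are not both in $F$, since $i+j\ne0$. Say $M_{jj}=0$. Scale $i$ by $t$ and $j$ by $t^{-1}$, and let $t\to0$. We get $E_{ij}\in Z\cap S_\Sigma$, again a contradiction. Hence $Z\subset\Lambda(C,\Sigma)\oplus\C^F$, and the dimensions agree.

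(2) First let $\Sigma'=\Sigma$. We use Grothendieck's connectedness theorem (\cite[Exp.~XIII, \S2]{SGA}; see also \cite[Ch.~19]{BS}): if $r$ homogeneous equations are imposed on an irreducible affine cone of dimension $d$, then any two components of their zero set are joined by a chain of components in which neighbors meet in dimension at least $d-r-1$. Thus the strata on $\Sigma$ are joined by intersections of codimension at most one. Two thin strata which meet in this way have the same edges at all weights but one, so they coincide by \eqref{two}. Hence there is just one stratum $\Lambda(C,\Sigma)$, and (1) applies. For $ij\in F$ the matrix $E_{ij}$ is then tangent to $X_{2p}$ at a generic point of this stratum. By \eqref{tang} and Lemma~\ref{ess}, $i$ or $j$ lies in $C$.

In general, adjoin to $\Sigma'$ one neighboring weight at a time. By Lemma~\ref{peel}(2) and the case just proved, all strata on the larger block are again thin. We end with $\Sigma'=\Sigma$.
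\end{proof}

\begin{lemma}\label{triple}
Let $Y$ be tight of type $(p,\Theta)$, where $\Theta=\{-w',-w,w\}$ is a special triple, and put $c=w/2$. Suppose that $Y$ is not thin. Then $Y=\Lambda(C,\Theta)\oplus Y'$, where $Y'\subset S(I\setminus C)$ and $|C|=p-t$ with $t\ge1$, and the following hold.
\begin{enumerate}
\item[\rm(1)] The edges of $Y'$ of weights $\pm w$ form two loop paths, with $t$ and $t+1$ vertices. The one with its loop at $c$ has an even number of vertices, and the other has its loop at $-c$.
\item[\rm(2)] If $G_0$ is the set of these edges, the strata of $Y$ on $\{\pm w\}$ are exactly the spaces $\Lambda(C,\{\pm w\})\oplus\C^{G_0\setminus\{e\}}$, where $e\in G_0$ has weight $-w$.
\end{enumerate}
The same holds with all signs reversed.
\end{lemma}

\begin{proof}
Split off free vertices one by one, using Lemma~\ref{free}(1). We reach a tight variety $Y'$ of type $(t,\Theta)$, $t\ge1$, without free vertices. Let $G$ be its support, $J$ the set of vertices on $G$, and $b$ the number of bipartite components of the graph $(J,G)$. By Lemma~\ref{peel}(2), $G$ has $t$ edges of each of the weights $-w'$ and $w$.

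By Lemma~\ref{ess}, the kernel $V\subset\C^J$ of a generic $M\in Y'$ contains a vector $v$ without zero coordinates. A tangent vector $N\in\C^G$ of $Y'$ at $M$ satisfies $u^\top Nv=0$ for all $u\in V$. This condition is void only if $u_i/v_i+u_j/v_j=0$ for all $ij\in G$, and such vectors $u\in\C^J$ form a space of dimension $b$. Hence
$$3t\le|G|-(\dim V-b)=|G_0|+t-(|J|-2t)+b,$$
that is, $|J|-|G_0|\le b$. The left side counts the loopless paths of $(J,G_0)$, single vertices included. So each such path spans a whole bipartite component of $(J,G)$. That component has no edge of weight $-w'$, since vertices at odd distance on the path add up to an odd multiple of $w$. It contributes at least $2$ to $\rank M$. The other components contribute at least $2t-1$, by Lemma~\ref{basic}(1). This is impossible, so there is no loopless path.

Thus $G_0$ consists of loop paths at $c$ and $-c$, say with $\alpha$ and $\beta$ vertices. They lie in $c+2w\Z$ and $-c+2w\Z$. Each edge of weight $-w'$ joins the two, so $\alpha,\beta\ge t$. Counting edges of weight $w$ gives $\lceil\alpha/2\rceil+\lfloor\beta/2\rfloor=t$, while $\alpha+\beta>2t$ because $V\ne0$. So $\alpha$ is even, $\beta$ is odd and $\alpha+\beta=2t+1$. This proves (1).

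Now $|G|=3t+1$, so $Y'$ is a hypersurface $f=0$ in $\C^G$, where $f$ is an irreducible factor of the determinant. No $E_{ij}$ is tangent to $Y'$ at $M$, so $f$ involves every variable. By stability $f$ is homogeneous at each vertex, so each of its monomials involves an edge at every vertex of $J$. On $\C^{G_0}$ the determinant is a nonzero monomial in the edges of weight $-w$, and these edges partition $J$. Hence $f$ restricts to a monomial in exactly these edges. This proves (2).
\end{proof}

\begin{prop}\label{struct}
Let $Z$ be tight of type $(p,\Sigma,F)$, where $\Sigma=-\Sigma\ne\emptyset$, $0\notin\Sigma$, and $F=F_+\cup F_-$ consists of edges of weights $\pm w_0$ with $w_0>\max\Sigma$. Let $w$ be the least positive element of $\Sigma$ and $c=w/2$. Assume that not all elements of $\Sigma\cup\{w_0\}$ are odd multiples of $w$. Then there are $\{\pm w\}$-admissible sets $C_+,C_-$, each with at most $p$ elements, such that:
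\begin{enumerate}
\item[\rm(1)] Every edge of $F_\pm$ with an end outside $c+w\Z$ meets $C_\pm$. If $|F_+|=|F_-|=p$, then every edge of $F_\pm$ meets $C_\pm$.
\item[\rm(2)] Either $C_+=C_-$, or $C_\pm=C\cup\{\pm c\}$ with $|C|=p-1$ and the loop at $c$ is an edge of $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
If $|F_+|=|F_-|=p$, we move $\pm w_0$ into $\Sigma$ and replace $F$ by $\emptyset$. Let $w'$ be the least positive element of $\Sigma\cup\{w_0\}$ which is not an odd multiple of $w$, and put $\Sigma'=\Sigma\cap(-w',w')$.

\medskip\noindent\textsc{Case 1}: $w'\notin\Sigma$. Then $\pm w_0$ were not moved, and $\Sigma'=\Sigma$. Take for $C_+=C_-$ the free vertices of a stratum on $\Sigma$, and apply Lemma~\ref{edge}.

\medskip\noindent\textsc{Case 2}: $w'\in\Sigma$, and $|\Sigma'|\ge4$ or $w'\notin w\Z$. Let $Y$ be a stratum on $\Sigma'\cup\{\pm w'\}$. It has $p$ disjoint edges of each weight $\pm w'$. Let $C$ be the set of free vertices of a stratum of $Y$ on $\Sigma'$. By Lemma~\ref{edge}, all these edges meet $C$. So $|C|=p$, the stratum is $\Lambda(C,\Sigma')$, and by \eqref{two} it is determined by $Y$. Lemma~\ref{spread}(1) shows that $Y$ is thin. Now Lemma~\ref{spread}(2) gives the result with $C_+=C_-$.

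\medskip\noindent\textsc{Case 3}: $w'\in\Sigma$, $\Sigma'=\{\pm w\}$ and $w'\in2w\Z$. If all strata on $\Theta=\{-w',-w,w\}$ are thin, apply Lemma~\ref{spread}(2). Otherwise let $Y$ be one which is not. Its loop path at $c$ begins $c,-3c,\dots$. By Lemma~\ref{triple}(2), $Y$ has a stratum $E$ on $\{\pm w\}$ obtained by removing the edge $\{c,-3c\}$. In $E$ the loop at $c$ is isolated, so $c$ is not free. Hence a stratum $Y^+\supset E$ of $Z$ on $\{-w,w,w'\}$ is not thin.

Apply Lemma~\ref{triple} to $Y^+$, with signs reversed. All edges of $Y^+$ of weight $-w$ belong to $E$, so its loop path at $c$ has one vertex. Therefore $t=1$, its other loop path is $-c,3c$, and $E$ arises by removing $\{-c,3c\}$. As all edges of $Y$ of weight $w$ belong to $E$, the same reasoning gives $t=1$ for $Y$. So $E$ is the sum of $\Lambda(C,\{\pm w\})$ and the two loops at $\pm c$, where $|C|=p-1$. By \eqref{two}, the set $C$ is the same for $Y$ and $Y^+$. Put $C_\pm=C\cup\{\pm c\}$. Removing a loop in Lemma~\ref{triple}(2), we see that $E_\pm=\Lambda(C_\pm,\{\pm w\})$ are both strata of $Z$.

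Set all entries of weight greater than $w$ equal to zero, and let $W\supset E_-$ be a component of the resulting section of $Z$. It is tight by Lemma~\ref{peel}. Its $p$ edges of weight $w$ are those of $E_-$, and none of them is a loop. By Lemma~\ref{triple}(1), all strata of $W$ on $\Theta$ are thin. By Lemma~\ref{spread}(2), all edges of $W$ meet a set of $p$ vertices, and this set is $C_-$ by \eqref{two}. These edges include $F_-$, by Lemma~\ref{peel}. In the same way all edges of $F_+$ meet $C_+$.
\end{proof}

\section{Subspaces invariant under the circle group}

From now on only edges of integer weight are used, and $S$ stands for $S_\Z$. Suppose that $i\mapsto i^*$ is an involution of $I$ which reverses the sign of these weights. Define $\ov M$ by $(\ov M)_{ij}=\ov{M_{i^*j^*}}$, and similarly for vectors. We call $M$ \emph{real} if $\ov M=M$, and write $V_\R$ for the real matrices in a subspace $V$. The circle group acts on $S_\R$ by the \emph{rotations} $M\mapsto\sum z^wM_w$, $|z|=1$.

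Fix $X=X_k$. A subspace of $S_\R$ is \emph{good} if it meets $X$ only in $0$; this is an open condition. Put $s_w=\dim(X\cap S_w)$. A \emph{system} is a space $L=\bigoplus L_w$, where $L_w\subset S_w$ has codimension $s_w$, $L_w\cap X=0$, and $L_{-w}=\ov{L_w}$. A generic choice of the $L_w$, $w\ge0$, with $L_0=\ov{L_0}$, gives a system. By Lemma~\ref{basic}(1), $L\cap X=0$. In our applications $L_0\ne0$.

Let $w_0>0$, let $T\in S_{w_0}\setminus L_{w_0}$, and let $g\ne0$ be a real linear form on $L_0$. Put
\begin{equation}\label{K}
L'=L\oplus\C T\oplus\C\ov T,\qquad K(L,T,g)=\{M\in L'_\R:\ g(M_0)=0\}.
\end{equation}
Then $\dim K(L,T,g)=\dim L+1$. A nonzero $M\in L'_\R\cap X$ is called \emph{exceptional} if $M_0=0$.

\begin{lemma}\label{circle}
The nonzero matrices in $L'_\R\cap X$ have extreme weights $\pm w_0$. Up to rotations and real multiples there are finitely many of them. Hence, for $g$ outside finitely many hyperplanes, every nonzero matrix in $K(L,T,g)\cap X$ is exceptional.
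\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{basic}(1). So the orbit of such a matrix under $M\mapsto\lambda\sum z^wM_w$, $\lambda,z\in\C^*$, has dimension $2$. As $L\cap X=0$, we have $\dim(L'\cap X)\le2$, and there are only finitely many such orbits. Two real points of one orbit differ by a pair with $|z|=1$ and $\lambda\in\R$. Finally, rotations fix $M_0$.
\end{proof}

We always take $g$ as in this lemma.

\begin{lemma}\label{generic}
Let $k=2p$, and let $L$ and $T$ be generic. Let $M$ be exceptional, let $F_\pm$ be its sets of edges of weights $\pm w_0$, and let $\Sigma$ be the set of its other weights. Then $|F_+|=|F_-|=s_{w_0}$, and $M$ has the same support as some tight variety of type $(p,\Sigma,F_+\cup F_-)$.
\end{lemma}

\begin{proof}
The graded complex subspaces with the dimensions of $L'$ form a product of Grassmannians, in which those with $L'=\ov{L'}$ are Zariski dense. Let $Z$ be a component, containing $M$, of the set of matrices in $X$ with the same support as $M$. There are finitely many possible $Z$. For $w\in\Sigma$ we have $L_w\ne0$, so $s_w=p$. Hence containing a given point of $Z$ imposes $p|\Sigma|+2(s_{w_0}-1)$ conditions on $L'$. For generic $L'$ it follows that
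$$2\le\dim(Z\cap L')\le\dim Z-p|\Sigma|-2s_{w_0}+2,$$
where the first inequality comes from the orbit of $M$. Since $|F_\pm|\le s_{w_0}$ by Lemma~\ref{basic}(1), comparison with \eqref{bound} proves the lemma.
\end{proof}

Write $I_n=\{-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2\}$. Take $I=I_n$ and $i^*=-i$. If the columns of $P$ are a basis of real vectors, then $A\mapsto PAP^\top$ identifies $\rS_n(\R)$ with $S_\R$ and preserves rank. The matrix $A$ is positive (semi)definite if and only if the Hermitian matrix $(M_{i,-j})$ is, and $M_0$ is the diagonal of the latter. In particular:
\begin{equation}\label{pd}
\parbox{0.78\textwidth}{if $\dim L_0\ge2$, then $\ker g$ contains a positive definite matrix for a nonempty open set of pairs $(L_0,g)$.}
\end{equation}

\section{Rectangular matrices and the parity of $\gamma_{k,m,n}$}

Let $m\equiv n\pmod2$ and $1\le k<\min(m,n)$. Put $a=m-k$ and $b=n-k$. For
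$$I=(I_m+\tfrac13)\cup(I_n-\tfrac13),$$
the edges of integer weight are those which join the two parts. So $S$ is the space of matrices $(A_{ij})$ indexed by $I_m\times I_n$, and $X=X_{2k}$ consists of those with $\rank A\le k$. There are two real structures. The condition $A_{-i,-j}=\ov{A_{ij}}$ gives the real $m\times n$ matrices, after a change of bases. For $m=n$, the condition $A_{-j,-i}=\ov{A_{ij}}$ says that $(A_{i,-j})$ is Hermitian, and then \eqref{pd} holds as well. In both cases $s_w=\min(k,\dim S_w)$, so $\dim L=ab$ and $\dim L_0=\min(a,b)$. We write $\|x\|_U$ for the distance from $x$ to $U\Z$.

\begin{prop}\label{rect}
Suppose that $U\ge2$ is a power of $2$ such that the least nonnegative residues $a_0,b_0,k_0$ of $a,b,k$ modulo $U$ satisfy
\begin{equation}\label{tetra}
a_0,b_0,k_0>0,\qquad U<a_0+b_0+k_0<2U.
\end{equation}
Put $\tau=(a_0+b_0-U)/2$ and $w_0=(a+b)/2-\tau$. Then, for either real structure and generic $L$ and $T$, the space $K(L,T,g)$ is good.
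\end{prop}

\begin{proof}
The number $2w_0$ is a positive multiple of $U$, and $0<k+\tau\le\min(m,n)$. The positions of weight $w_0$ lie in the last $k+\tau$ rows, one in each. Those of weight $-w_0$ lie in the first $k+\tau$ rows.

Suppose that $A$ is exceptional. By Lemma~\ref{generic}, $|F_\pm|=\min(k,k+\tau)$. Let $w$ be the least positive weight of $A$. If all its weights are odd multiples of $w$, then $U$ divides $2w$, and we put $A'=A$. Otherwise Proposition~\ref{struct} applies. No vertex lies in $\frac12\Z$, so $F_+\cup F_-$ is covered by at most $k$ rows and columns. We then put $A'=A_{w_0}+A_{-w_0}$.

In both cases $\rank A'\le k$, and all weights of $A'$ are congruent modulo $U$. So $A'$ is a direct sum of blocks, one for each class $\rho$ of rows modulo $U$. Let $f_\pm(\rho)$ count the edges of $F_\pm$ in that block. By Lemma~\ref{basic}(1), $\sum_\rho\max(f_+(\rho),f_-(\rho))\le k$. Therefore
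$$\sum_\rho\min(f_+(\rho),f_-(\rho))\ge2\min(k,k+\tau)-k=k+\tau-|\tau|.$$
On the other hand, the two intervals of $k+\tau$ rows differ by a shift of $a-\tau$. Reducing them modulo $U$, we find
$$\sum_\rho\min(f_+(\rho),f_-(\rho))\le k+\tau-\min(\|k+\tau\|_U,\|a-\tau\|_U).$$
By \eqref{tetra}, both $k_0$ and $k_0+2\tau$ lie strictly between $0$ and $U$, so $\|k+\tau\|_U>|\tau|$. The same is true of $a_0$ and $a_0-2\tau=U-b_0$, so $\|a-\tau\|_U>|\tau|$. This is a contradiction. There are no exceptional matrices, and Lemma~\ref{circle} applies.
\end{proof}

Let $\gamma_{k,m,n}$ be the degree of the variety of $m\times n$ matrices of rank at most $k$, and let $d(m,n,k,\F)$ be the analogue of $d_s$ for these matrices.

\begin{theo}
Let $m\equiv n\pmod2$ and $1\le k<\min(m,n)$. Then $d(m,n,k,\R)=(m-k)(n-k)+1$ if and only if $\gamma_{k,m,n}$ is odd.
\end{theo}

\begin{proof}
One direction is the odd degree theorem. With $\mathbf H(x)=\prod_{0\le i<x}i!$ we have \cite[\S6]{FK}
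$$\gamma_{k,m,n}=\frac{\mathbf H(a)\mathbf H(b)\mathbf H(k)\mathbf H(a+b+k)}{\mathbf H(a+b)\mathbf H(a+k)\mathbf H(b+k)}.$$
The $2$-adic valuation of $\mathbf H(x)$ is the sum over $U=2,4,8,\dots$ of $h_U(x)=\sum_{j\ge1}\max(x-jU,0)$. Since $h_U(x+U)=h_U(x)+x$, the contribution of $U$ to the valuation of $\gamma_{k,m,n}$ depends only on $a_0,b_0,k_0$. It equals
$$h_U(a_0+b_0+k_0)-h_U(a_0+b_0)-h_U(a_0+k_0)-h_U(b_0+k_0),$$
which vanishes unless \eqref{tetra} holds. So if $\gamma_{k,m,n}$ is even, Proposition~\ref{rect} gives a good space of dimension $ab+1$.
\end{proof}

\begin{corol}\label{herm}
Let $1\le r<m$ and $R=2^{\lceil\log_2r\rceil}$, and assume $m\not\equiv\pm r\pmod{2R}$. There is a real space of Hermitian $m\times m$ matrices, of dimension $r^2+1$, whose nonzero members have rank greater than $m-r$. If $r\ge2$, it can be chosen to contain a positive definite matrix.
\end{corol}

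\begin{proof}
Here $a=b=r$ and $k=m-r$. If $\|m\|_{2R}<r$, take $U=2R$. Then $m\equiv\mu\pmod U$ with $|\mu|<r$, and $k_0=U-r+\mu$. If $\|m\|_{2R}>r$, then $R/2<r<R$, and we take $U=R$. Then $m\equiv\mu\pmod U$ with $|\mu|<R-r$, and again $k_0=U-r+\mu$. In both cases \eqref{tetra} holds. Use Proposition~\ref{rect} and \eqref{pd}.
\end{proof}

\section{Proof of the converse for symmetric matrices}

In this section $I=I_n$ and $X=X_{n-q}$. There are $\lceil(n-|w|)/2\rceil$ edges of weight $w$ for $|w|<n$, and one of them is a loop exactly when $n-w$ is odd. By Lemma~\ref{basic}(1), for either parity of $n-q$, a system has
\begin{equation}\label{dims}
\dim L_w=\max\big(0,\lceil(q-|w|)/2\rceil\big),\qquad\dim L=\binom{q+1}2.
\end{equation}
We begin with a result on odd rank. Put $\mu_a(M,w)=\sum_{i+j=w}(i-j)^{2a}M_{ij}$, the sum being over ordered pairs.

\begin{prop}\label{oddrank}
Let $n-q=2p+1$. Let $M\ne0$ be real, with $\mu_a(M,w)=0$ for $0\le a<p$ and all $w$, and with $\mu_p(M,0)=0$. Then $\rank M>2p+1$. Consequently $d_s(n,n-q,\R)\ge d_s(n,n-q,\C)+q$.
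\end{prop}

\begin{proof}
Suppose that $\rank M\le2p+1$. Then
$$\Phi(s,t):=\sum_{i,j}M_{ij}e^{\sqrt{-1}(is+jt)}=\sum_{l=0}^{2p}\lambda_lf_l(s)f_l(t)$$
with real numbers $\lambda_l$ and real analytic functions $f_l$. The hypothesis and the symmetry of $M$ show that $(\partial_s-\partial_t)^a\Phi$ vanishes on the diagonal for $a<2p$. So $\Phi=(s-t)^r(\varphi(t)+O(s-t))$ with $r\ge2p$ and $\varphi\not\equiv0$. The entries of the matrix $(\partial_s^a\partial_t^b\Phi(t,t))_{0\le a,b\le r}$ vanish for $a+b<r$ and equal $\pm r!\,\varphi(t)$ for $a+b=r$. Its rank is at most $2p+1$, so $r=2p$. Its determinant is
$$\pm(r!\,\varphi)^{2p+1}=\lambda_0\cdots\lambda_{2p}\,W^2,$$
where $W$ is the Wronskian of the $f_l$. Hence $\varphi$ does not change sign. But $\varphi$ is a multiple of $\sum_w\mu_p(M,w)e^{\sqrt{-1}wt}$, which has mean zero. This is a contradiction.

By Vandermonde's determinant, the equations with $a<p$ leave a space of dimension $\sum_w\max(0,\lceil(q+1-|w|)/2\rceil)=\binom{q+2}2$. One more equation gives a good space of dimension $\binom{q+1}2+q$.
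\end{proof}

\begin{theo}\label{main}
Let $1\le q<n$ and $n\not\equiv\pm q\pmod{2Q}$. Then $\rS_n(\R)$ has a subspace of dimension $\binom{q+1}2+1$ whose nonzero members all have rank greater than $n-q$. If $q\ge3$, it can be chosen to contain the identity matrix.
\end{theo}

\begin{proof}
For the last claim it suffices, by congruence, to include a positive definite matrix. This is an open condition on the subspace. In Cases 1 and 3 our subspace equals $K(L,T,g)$ or is arbitrarily close to it. Since $\dim L_0=\lceil q/2\rceil$, the last claim then follows from \eqref{pd}.

\medskip\noindent\textsc{Case 1}: $n-q=2p+1$ is odd. For $w\ne0$ define $L_w$ by $\mu_a(M,w)=0$ for $a<p$, and also for $a=p$ if there is a loop of weight $w$. By Vandermonde's determinant, a nonzero member has more edges than there are equations, so its rank is at least $2p+2$. With $L_0$ generic we get a system. Take $w_0=q$. There are $p+1$ edges of this weight and $L_q=0$. Choose $T\ne0$ with $\mu_a(T,q)=0$ for $a<p$. By Proposition~\ref{oddrank} there are no exceptional matrices, and $K(L,T,g)$ is good.

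\medskip\noindent\textsc{Case 2}: $n=2m$ and $q=2r$ are even. Each real quadratic form on $\C^m$ is uniquely $z^*Hz+\operatorname{Re}(z^\top Bz)$, with $H$ Hermitian and $B$ complex symmetric. The two summands have real ranks $2\rank H$ and $2\rank B$. Let $\mathcal H$ range over the nonempty open set of spaces given by Corollary~\ref{herm}. Let $\mathcal B$ range over the complex subspaces of $\rS_m(\C)$ of dimension $\binom{r+1}2$ without nonzero members of rank at most $m-r$. Then $\mathcal H\oplus\mathcal B$ has real dimension
$$r^2+1+r(r+1)=\binom{q+1}2+1.$$
A nonzero point of $X$ in this space has $H\ne0$ and $B\ne0$. Containing a given such point imposes $\dim X-1$ real conditions on $(\mathcal H,\mathcal B)$. So for generic $(\mathcal H,\mathcal B)$ these points form a semialgebraic set of dimension at most $1$. This set is invariant under $(H,B)\mapsto\lambda(H,\zeta^2B)$ for $\lambda\in\R^*$ and $|\zeta|=1$. The orbits have dimension $2$, so the set is empty.

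\medskip\noindent\textsc{Case 3}: $n$ and $q$ are odd. Then $q\ge3$ and $Q/2<q<Q$. Write $n-q=2p$, and take $L$ and $T$ generic. In Cases 3a and 3b we prove the following more precise statement:
\begin{equation}\label{base}
\text{if $n<Q$ and $w_0=Q/2$, then $K(L,T,g)$ is a limit of good subspaces.}
\end{equation}

\noindent\textsc{Case 3a}: $n<Q$, and there are no exceptional matrices. Then $K(L,T,g)$ is good.

\medskip\noindent\textsc{Case 3b}: $n<Q$, and there are exceptional matrices. We first describe them, and then remove them by a perturbation.

Let $M$ be exceptional, with $\Sigma$ and $F_\pm$ as in Lemma~\ref{generic}. Here $|F_\pm|=p$. As $w_0>(n-1)/2$, all ends of edges of $F_+$ are positive, and all ends of edges of $F_-$ are negative. If $\Sigma=\emptyset$, then $2p\ge\rank M\ge2(2p-1)$. So $p=1$ and $F_+$ is the loop at $c=w_0/2$. If $\Sigma\ne\emptyset$, then Proposition~\ref{struct} applies, because $w_0$ is a power of $2$. The set $C_+$ consists of $p$ positive vertices and $C_-$ of $p$ negative ones. So $p=1$ and $C_\pm=\{\pm c\}$. In both cases there is an integer $c$ with $1\le c\le w_0/2$ such that
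\begin{equation}\label{exc}
F_+=\{\{c,w_0-c\}\},\qquad M_{cc}\ne0,\qquad M_w=0\ \text{ for }|w|<2c.
\end{equation}

Write $x\cdot y=xy^\top+yx^\top$, and let $\deg x$ be the largest $i$ with $x_i\ne0$. Since $M_0=0$, the matrix $M$ is indefinite of rank $2$. Thus $M=x\cdot y$ with real vectors $x,y$ of degrees $c$ and $w_0-c$. By \eqref{exc}, the purely imaginary number
$$\kappa=x_{-c}y_c=-x_cy_{-c}$$
is nonzero. For $|i|<c$, the equations $M_{ic}=M_{i,-c}=0$ now give $x_i=y_i=0$. So $x$ is supported on $\{\pm c\}$.

Write $L_w=\ker\ell_w$, and regard $\ell_w$ as a form on $S$. We claim that
\begin{equation}\label{subm}
(\tilde x,\tilde y)\mapsto\big(\ell_w(\tilde x\cdot\tilde y)\big)_{|w|\le w_0+1}
\end{equation}
has differential at $(x,y)$ with kernel spanned by $(x,-y)$, on the space of pairs of degrees at most $(c,w_0-c+1)$, and also on that of pairs of degrees at most $(c+1,w_0-c)$. After rotation and scaling, $x=e_c+e_{-c}$. Then $y$ solves the linear equations $\ell_w(x\cdot y)=0$, $|w|<w_0$. Consider first the forms $\ell_w(M)=\sum_{i+j=w}M_{ij}$, which describe multiplication of Laurent polynomials. The equations say that $x(z)y(z)=\alpha z^{w_0}+\beta z^{-w_0}$. A nonzero solution requires $c\mid w_0$. It is then unique up to a factor and prime to $x(z)$, and this gives the claim for these forms. If $c\mid w_0$, then $2c\mid w_0$, and a solution exists for all choices of the $\ell_w$: on the odd multiples of $c$ there are $w_0/c$ unknowns and $w_0/c-1$ equations. So for generic forms a solution exists only if $c\mid w_0$, and it spans a line which depends rationally on the forms and is regular at the special choice. The claim follows.

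For each $c$ that occurs put
$$r_c=e_{c+1}+a_ce_{c-1},\qquad N_c=e_{-c}\cdot r_c-e_c\cdot\ov{r_c}.$$
Here $c+1\in I$, because $n=q+2\ge w_0+3$. The matrix $N_c$ has weights $\pm1$ and $\ov{N_c}=-N_c$. We choose $a_c$ so that $\ell_1(N_c)=0$; then $N_c\in L$. Define a real linear map by
$$\Psi_\epsilon(N)=N+\frac\epsilon2\sum_c\big(N_{cc}\,e_c\cdot r_c+N_{-c,-c}\,e_{-c}\cdot\ov{r_c}\big).$$
For an exceptional $M=x\cdot y$ as above, expanding gives
\begin{equation}\label{explicit}
x\cdot(y+\epsilon y_cr_c+\epsilon y_{-c}\ov{r_c})=\Psi_\epsilon(M+\epsilon\kappa N_c).
\end{equation}

We show that, for small $\epsilon$, every $\tilde M\in\Psi_\epsilon(L'_\R)\cap X$ near $M$ is of the form \eqref{explicit}, with $M$ slightly rotated and scaled. Write $\tilde M=\tilde x\cdot\tilde y$ with real vectors near $x,y$. Its components of weight greater than $w_0+1$ lie in $L$, so $\deg\tilde x+\deg\tilde y\le w_0+1$. Thus $(\tilde x,\tilde y)$ lies in one of the two spaces of pairs above. If $c<w_0/2$, the pair on the left of \eqref{explicit} lies in both. If $c=w_0/2$, it lies in the first, and so does $(\tilde x,\tilde y)$ after we exchange the names of the two factors if necessary. Normalize all pairs by $|\tilde x_c|=1$. By the claim, the map \eqref{subm}, with $\ell_w\Psi_\epsilon^{-1}$ in place of $\ell_w$, is injective on a neighborhood of $(x,y)$ which does not depend on the small $\epsilon$. At both pairs its coordinates vanish for $|w|\ne w_0$. The remaining coordinate of \eqref{explicit} is $\ell_{w_0}(M)\ne0$, and it can be given any nearby value by rotating and scaling $M$. This proves the assertion.

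Choose a real linear form $g_1$, depending only on the components of weights $\pm1$, which is nonzero on each $\sqrt{-1}\,N_c$. Put $\tilde g(N)=g(N_0)+\eta g_1(N)$. By Lemma~\ref{circle}, for small $\eta>0$ the only nonzero points of $L'_\R\cap X$ in $\ker\tilde g$ are exceptional. Fix such an $\eta$. If $\Psi_\epsilon(L'_\R\cap\ker\tilde g)$ were not good for a sequence $\epsilon\to0$ of positive numbers, its unit vectors in $X$ would accumulate at an exceptional matrix. So some would be of the form \eqref{explicit}. But $M_0=M_{\pm1}=0$ by \eqref{exc}, and therefore
$$\tilde g(M+\epsilon\kappa N_c)=\eta\epsilon\,g_1(\kappa N_c)\ne0.$$
This contradiction completes the proof of \eqref{base}.

\medskip\noindent\textsc{Case 3c}: $n>Q$. Take $w_0=Q$, and put $\Pi=(\C T\oplus\C\ov T)_\R$. By \eqref{dims}, $L_Q=0$. So in Lemma~\ref{generic} the sets $F_\pm$ contain all edges of weights $\pm Q$.

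We claim that all exceptional matrices lie in $\Pi$. Otherwise $\Sigma\ne\emptyset$ and Proposition~\ref{struct} applies. As $Q$ is not an odd multiple of $w$, the vertices $\pm Q/2$ are outside $c+w\Z$. The loop at $-Q/2$ is in $F_-$, so $-Q/2\in C_-$, and hence $-Q/2\in C_+$. By admissibility, both $Q/2+w$ and $Q/2-w$ lie in $I\setminus C_+$. But they form an edge of $F_+$ with ends outside $c+w\Z$, a contradiction. Thus
\begin{equation}\label{inpi}
K(L,T,g)\cap X\subset\Pi.
\end{equation}

Put $n'=\|n\|_{2Q}$ and $m=\lfloor n/2Q\rfloor$. Then $n'$ is odd, $n'<Q$ and $n'\ne q$. For $0\ne M\in\Pi$, the matrix $(M_{i,-j})$ splits according to the classes of $I$ modulo $Q$. Each block is tridiagonal, with zero diagonal and nonzero entries next to it. So only the classes of odd size contribute to the kernel, one dimension each. They are $\{\sigma+lQ:|l|\le m\}$ for $\sigma\in I_{n'}$. Hence $M$ has corank $n'$. If $n'<q$, then $K(L,T,g)$ is good by \eqref{inpi}.

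Let $n'>q$. We reduce to \eqref{base} for the order $n'$. The kernel of $T+\ov T$ has a basis $v_\sigma$, $\sigma\in I_{n'}$, where $v_\sigma$ has support $\{\sigma+lQ:l=-m,-m+2,\dots,m\}$ and $\ov{v_\sigma}=v_{-\sigma}$. Define
$$H=\bigoplus_{|w|<Q}S_w,\qquad\pi:H\to S(I_{n'}),\qquad\pi(N)_{\sigma\tau}=v_\sigma^\top Nv_\tau.$$
An entry $N_{ij}$ contributes here only if $i+j\equiv\sigma+\tau\pmod{2Q}$, and this forces $i+j=\sigma+\tau$. So $\pi$ preserves weights. It is real, and the entries $(\sigma+mQ,\tau-mQ)$ show that it is onto. When $T+\ov T$ is rotated by $z$, its kernel has the basis $(z^{\sigma-j}v_{\sigma,j})_{j\in I}$, and this basis gives the same map $\pi$. Hence, for $M\in\Pi$ of norm near $1$ and small $N\in H$, the Schur complement of $M+N$ on $\ker M$ is $\pi(N)+O(\|N\|^2)$. We obtain:
\begin{equation}\label{schur}
\parbox{0.8\textwidth}{if matrices $M+N\in X$, with $M\in\Pi$ and $0\ne N\in H$, tend to a nonzero point of $\Pi$, and $N/\|N\|\to N^\circ$, then $\pi(N^\circ)$ has corank at least $q$.}
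\end{equation}

The dimensions \eqref{dims} do not depend on $n$. So $\pi$ maps our generic $L$ isomorphically onto a generic system $\pi(L)$ for $(n',q)$. We transfer $g$ to it, choosing $g$ to satisfy Lemma~\ref{circle} for both orders. Let $\iota$ be a real linear right inverse of $\pi$ with $\iota\pi(L)=L$, and put $L^g=\{N\in L_\R:g(N_0)=0\}$. By \eqref{base} there are good subspaces $K'\oplus K''$ for $(n',q)$ with $\dim K''=2$ and with $K'$ arbitrarily close to $\pi(L^g)$.

If $K'$ is close enough, then $(\iota K'\oplus\Pi)\cap X\subset\Pi$. Otherwise \eqref{inpi} and \eqref{schur} would give a nonzero $N^\circ\in L$ such that $\pi(N^\circ)$ has corank at least $q$, although $\pi(L)$ is a system. Fix such a $K'$ and an isomorphism $\lambda:\Pi\to\iota K''$, and put
$$K_\epsilon=\iota K'\oplus\{M+\epsilon\lambda(M):M\in\Pi\}.$$
This space has dimension $\binom{q+1}2+1$. Suppose that it contains unit vectors of $X$ for a sequence $\epsilon\to0$ of positive numbers. They accumulate at a point of $\Pi$. So they are eventually of the form $M+N$ with $0\ne M\in\Pi$, and then $0\ne N\in\iota(K'\oplus K'')$. By \eqref{schur}, $K'\oplus K''$ contains a nonzero matrix of corank at least $q$, a contradiction. So $K_\epsilon$ is good for small $\epsilon>0$. This completes Case 3 and the proof.
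\end{proof}

\begin{corol}
For $1\le q<n$ the following are equivalent: the congruence \eqref{cong}; the oddness of $\delta_{n-q,n}$; the equality \eqref{eq}. For $q\ge3$ they are also equivalent to \eqref{cross}.
\end{corol}

\begin{proof}
By \cite{FFL}, the congruence implies the other three statements. Suppose that it fails, and let $K$ be given by Theorem~\ref{main}. Then \eqref{eq} fails, and $\delta_{n-q,n}$ is even by the odd degree theorem. For $q\ge3$, take a complement of the scalar matrices in $K$. It has dimension $\binom{q+1}2$. Subtracting a real scalar matrix from any of its nonzero members gives a nonzero element of $K$, whose corank is less than $q$. So \eqref{cross} fails.
\end{proof}

\section{Skew symmetric matrices and the parity of $\varepsilon_{2p,n}$}

Let $\varepsilon_{2p,n}$ be the degree of the variety of skew symmetric $n\times n$ matrices of rank at most $2p$, and let $d_a(n,2p,\F)$ be the analogue of $d_s$. By \cite[\S5]{FK}, $\varepsilon_{2p,n}$ is odd exactly when \eqref{cong} holds for $q=n-2p$.

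\begin{theo}
Let $n$ be even and $1\le p<n/2$. Then $d_a(n,2p,\R)=\binom{n-2p}2+1$ if and only if $\varepsilon_{2p,n}$ is odd.
\end{theo}

\begin{proof}
One direction is the odd degree theorem. Let the degree be even, and write $n=2m$, $q=2r$. Each real skew form on $\C^m$ is uniquely $\operatorname{Im}(z^*Hz')+\operatorname{Re}(z^\top Bz')$, with $H$ Hermitian and $B$ complex skew symmetric. The matrices $B$ of rank at most $m-r$ have codimension at least $\binom r2$. Repeat Case 2 of the proof of Theorem~\ref{main}, with $\mathcal B$ of complex dimension $\binom r2$. This gives a space of dimension $r^2+1+r(r-1)=\binom q2+1$ without nonzero members of rank at most $2p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALP} J.~F. Adams, P.~D. Lax and R.~S. Phillips, On matrices whose real linear combinations are nonsingular, \emph{Proc. Amer. Math. Soc.} 16 (1965), 318--322.

\bibitem{BS} M.~P. Brodmann and R.~Y. Sharp, \emph{Local Cohomology}, Cambridge University Press, 1998.

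\bibitem{CP} A. Causin and G.~P. Pirola, A note on spaces of symmetric matrices, arXiv:math/0702270.

\bibitem{CMW} T. Cubitt, A. Montanaro and A. Winter, On the dimension of subspaces with bounded Schmidt rank, \emph{J. Math. Phys.} 49 (2008), 022107.

\bibitem{FFL} D. Falikman, S. Friedland and R. Loewy, On spaces of matrices containing a nonzero matrix of bounded rank, \emph{Pacific J. Math.} 207 (2002), 157--176.

\bibitem{Fr} F. Frick, Counterexamples to the Ramos conjecture for two hyperplanes, arXiv:2609.26723.

\bibitem{FK} S. Friedland and C. Krattenthaler, $2$-adic valuations of certain ratios of products of factorials and applications, arXiv:math/0508498.

\bibitem{FL} S. Friedland and A. Libgober, Generalizations of the odd degree theorem and applications, \emph{Israel J. Math.} 136 (2003), 353--371.

\bibitem{FRS} S. Friedland, J.~W. Robbin and J.~H. Sylvester, On the crossing rule, \emph{Comm. Pure Appl. Math.} 37 (1984), 19--37.

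\bibitem{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{HT} J. Harris and L.~W. Tu, On symmetric and skew-symmetric determinantal varieties, \emph{Topology} 23 (1984), 71--84.

\bibitem{HMW} T. Heinosaari, L. Mazzarella and M.~M. Wolf, Quantum tomography under prior information, \emph{Comm. Math. Phys.} 318 (2013), 355--374.

\bibitem{Lam} K.~Y. Lam, Construction of some nonsingular bilinear maps, \emph{Bol. Soc. Mat. Mexicana} 13 (1968), 88--94.

\bibitem{Lax} P.~D. Lax, The multiplicity of eigenvalues, \emph{Bull. Amer. Math. Soc.} 6 (1982), 213--214.

\bibitem{Mi} R.~J. Milgram, Immersing projective spaces, \emph{Ann. of Math.} 85 (1967), 473--482.

\bibitem{Ro} R.~M. Roth, Maximum-rank array codes and their application to crisscross error correction, \emph{IEEE Trans. Inform. Theory} 37 (1991), 328--336.

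\bibitem{Vi} C. Vinzant, A small frame and a certificate of its injectivity, in \emph{Sampling Theory and Applications (SampTA)}, IEEE, 2015.

\bibitem{WX} Y. Wang and Z. Xu, Generalized phase retrieval: measurement number, matrix recovery and beyond, \emph{Appl. Comput. Harmon. Anal.} 47 (2019), 423--446.

\bibitem{Xu} Z. Xu, The minimal measurement number for low-rank matrix recovery, \emph{Appl. Comput. Harmon. Anal.} 44 (2018), 497--508.

\end{thebibliography}

\end{document}
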